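\documentclass[twoside]{article}
\usepackage{latexsym,amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\dive}{\mathop{\rm div}}
\newcommand{\Per}{{\rm Per}}
\newcommand{\vol}{\mathop{\rm vol}}
\newcommand{\Rm}{{\rm Rm}}
\newcommand{\nn}{{\bf n}}
\newcommand{\df}{\partial}
\newcommand{\qed}{\hfill $\Box$\medskip}
\newcommand{\step}[2]{\vspace{.4cm}\noindent{\sc Step #1.-- }{\it #2}\vspace{.3cm}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf CALIBRATIONS FOR AREA-MINIMIZING BOUNDARIES

\vspace{.3cm}

IN RICCI-FLAT MANIFOLDS THAT DO NOT SPLIT}

\vspace{.8cm}

\begin{minipage}[t]{11.5cm}
{\footnotesize\noindent
{\bf Abstract.} We show that an area-minimizing boundary does not force a
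complete Ricci-flat manifold to split. For every $n\geq 4$ and every
$\nu\in(3,10/3]$ we find such a boundary in an irreducible Ricci-flat
$n$-manifold with bounded curvature and volume growth $R^\nu$. Hence the cubic
growth assumption in Anderson's splitting theorem is sharp even for Einstein
metrics. For every $n\geq 5$, which is the optimal range, we also find examples
with Euclidean volume growth. They include manifolds with holonomy $SU(m)$,
$m\geq 3$, $G_2$ and $Spin(7)$. All the boundaries are smooth and have explicit
calibrations.}
\end{minipage}
\end{center}

\vspace{.6cm}

\section{Introduction}

Let $(M,g)$ be a complete connected Riemannian manifold of dimension $n$, and
let $E\subset M$ be an open set with nonempty smooth boundary. We call $\df E$
an {\it area-minimizing boundary\/} if
\begin{equation}\label{min}
\Per(E;U)\leq \Per(F;U)
\end{equation}
whenever $U$ is a bounded open set and $F$ is a set of locally finite perimeter
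which agrees with $E$ outside a compact subset of $U$. The basic example is a
slice $M'{\times}\{0\}$ of a product $M'{\times}\R$. By analogy with the
Cheeger-Gromoll theorem on lines, one asks which curvature assumptions force a
manifold containing an area-minimizing boundary to split. We refer to
\cite{Cuc-Mag} for this problem and its history. The following answers are known.
\begin{itemize}
\item Under nonnegative Ricci curvature there is rigidity in dimension three
(see \cite{Sch-Yau,And-Rod,Liu}).
\item In any dimension, if ${\rm Ric}\geq 0$, the sectional curvature is
bounded, and $\vol B_R\leq CR^3$ for large $R$, then the universal cover splits
off a line (Anderson \cite{And}).
\item If the sectional curvature is nonnegative and the volume growth is at
most quadratic, then $M$ splits (Cucinotta and Magnabosco \cite{Cuc-Mag}).
\item If $M$ is a Ricci-flat $4$-manifold with Euclidean volume growth, then
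$M=\R^4$. This follows from \cite{Cuc-Fio} and \cite{Che-Nab}; see the
introduction of \cite{Cuc-Mag}.
\end{itemize}
In the other direction, Ding, Jost and Xin \cite{Din-Jos-Xin} found
area-minimizing hypersurfaces in certain positively curved manifolds of
dimension at least four, and Morgan \cite{Mor} found them in cones. In those
constructions the metric is adapted to the hypersurface. The Einstein equation
leaves no such freedom, and to our knowledge it was not known whether a
complete Ricci-flat manifold can contain an area-minimizing boundary without
being locally a product.

In this paper we show that it can, and that the two rigidity theorems above
which apply to non-flat Ricci-flat metrics are sharp. A simply connected
manifold is called {\it irreducible\/} if it is not a Riemannian product of two
manifolds of positive dimension.

\begin{thm}\label{slow}
Let $n\geq 4$ and $3<\nu\leq 10/3$. There is a complete, simply connected,
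irreducible Ricci-flat $n$-manifold $M$ with bounded curvature such that, for
some $o\in M$ and $C>0$,
$$C^{-1}R^\nu\leq \vol B_R(o)\leq CR^\nu \qquad \text{for all } R\geq 1,$$
and such that $M$ contains a connected, totally geodesic, area-minimizing
boundary.
\end{thm}

\begin{thm}\label{eucl}
Let $n\geq 5$. There is a complete, simply connected, irreducible Ricci-flat
$n$-manifold with Euclidean volume growth which contains a smooth connected
area-minimizing boundary. It can be chosen with holonomy $SU(m)$ if $n=2m$,
with holonomy $G_2$ if $n=7$, and with holonomy $Spin(7)$ if $n=8$.
\end{thm}

By Theorem~\ref{slow}, the exponent $3$ in Anderson's theorem cannot be raised
in any dimension $n\geq 4$, even when ${\rm Ric}=0$. The same theorem shows that
the four-dimensional rigidity result needs an assumption on the volume, and
Theorem~\ref{eucl} shows that it fails in all higher dimensions. Ricci-flat
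metrics in dimensions two and three are flat. Thus, for $n\geq2$, irreducible
examples exist exactly when $n\geq 4$, and irreducible examples with Euclidean
volume growth exist exactly when $n\geq 5$.

The metrics come from known constructions; what is new is the minimizing
property. For Theorem~\ref{slow} we use periodic Weyl metrics. In dimension four
these are the Riemannian forms of the solutions of Myers \cite{Mye} and Korotkin
and Nicolai \cite{Kor-Nic}, and in higher dimensions the construction is that of
Khuri, Reiris, Weinstein and Yamada \cite{KRWY}. The Einstein equations reduce
the bound on the norm of our calibration to an inequality between Newtonian
potentials, which follows from a convexity property of the theta function.
For Theorem~\ref{eucl} we use the metrics of B\"ohm \cite{Boh}, Calabi
\cite{Cal}, and Bryant and Salamon \cite{Bry-Sal}. Each of these manifolds
fibres over a sphere, and we calibrate the preimage of an equator. The field
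separates the radial and angular variables, in the spirit of the work of Lawlor
\cite{Law} and Morgan \cite{Mor} on cones.

In a periodic manifold one could also look for a minimizer by the homological
argument of \cite{Sch-Yau,And2}. We do not use that argument, which would
neither identify the hypersurface nor give its smoothness in high dimensions.
Our results do not cover hyperk\"ahler manifolds, nor Ricci-flat $4$-manifolds
whose volume growth lies strictly between $R^{10/3}$ and $R^4$.

Section~2 collects the calibration principle and the facts we need about Weyl
metrics. Theorem~\ref{slow} is proved in Sections~3 -- 5: we define the metric
and the field in Section~3, estimate the potentials in Section~4, and bound the
field and compute the volume growth in Section~5. Section~6 contains the proof of
Theorem~\ref{eucl}.

\section{Preliminary results}

Let $E\subset M$ be an open set with smooth boundary and outer unit normal
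$\nn_E$. Let $S$ be a locally finite union of properly embedded submanifolds of
codimension at least two. A smooth vector field $\xi$ on $M\setminus S$ is a
{\it calibration\/} for $E$ if
\begin{description}
\item[(a)] $\dive\xi=0$ in $M\setminus S$;
\item[(b)] $|\xi|\leq 1$ in $M\setminus S$;
\item[(c)] $\xi=\nn_E$ on $\df E\setminus S$.
\end{description}
The next two lemmas are standard.

\begin{lm}\label{cal}
If $E$ has a calibration, then (\ref{min}) holds.
\end{lm}

\noindent{\sc Proof.} Let $U$ and $F$ be as in (\ref{min}). Since $S$ has
codimension at least two, there are smooth functions $0\leq\zeta_j\leq 1$ which
vanish near $S$, tend to $1$ pointwise outside $S$, and satisfy
$\int_U|\nabla\zeta_j|\to 0$. The Gauss-Green formula and (a) give
$$\int_{U\cap\df^*F}\zeta_j\,\xi\cdot\nn_F\,d{\cal H}^{n-1}
-\int_{U\cap\df E}\zeta_j\,\xi\cdot\nn_E\,d{\cal H}^{n-1}
=\int_U(\chi_F-\chi_E)\,\xi\cdot\nabla\zeta_j .$$
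The right-hand side tends to $0$. By (b) the first integral is at most
$\Per(F;U)$. By (c) the second tends to $\Per(E;U)$, because
${\cal H}^{n-1}(S)=0$. \qed

\begin{lm}\label{irr}
Let $M$ be complete, noncompact, simply connected and not flat. If
$\inf_\gamma|\Rm|=0$ for every geodesic ray $\gamma$, then $M$ is irreducible.
\end{lm}

\noindent{\sc Proof.} Suppose that $M=M_1{\times}M_2$, with factors of positive
dimension. A compact factor is not flat, being simply connected. So we can
order the factors in such a way that $M_1$ is not flat and $M_2$ is not compact.
Choose $x\in M_1$ where the curvature is not zero. Then $|\Rm|$ is bounded away
from zero along any ray in $\{x\}{\times}M_2$, a contradiction. \qed

We now recall the generalized Weyl metrics. Let $N\geq 2$ and let $(\rho,z)$ be
cylindrical coordinates in $\R^3$. Divide the $z$-axis into a locally finite
family of compact intervals, called {\it rods}. Give each rod a type
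$i\in\{1,\dots,N\}$, so that every type occurs and adjacent rods have different
types, and let $J_i$ be the union of the rods of type $i$. Let $u_i(\rho,z)$ be
axisymmetric functions such that
\begin{equation}\label{pot}
\Delta u_i=4\pi\,{\cal H}^1|_{J_i}\quad\text{in }\R^3,
\qquad \sum_{i=1}^N u_i=2\log\rho .
\end{equation}
The following is the construction of \cite{Emp-Rea}, in the Riemannian form used
in \cite[Sections~2 -- 4]{KRWY}.

\begin{thm}\label{weyl}
The equations
\begin{equation}\label{al}
\df_\rho\alpha=\frac{\rho}{8}\sum_{i=1}^N
\left[(\df_\rho u_i)^2-(\df_z u_i)^2\right]-\frac{1}{2\rho},
\qquad
\df_z\alpha=\frac{\rho}{4}\sum_{i=1}^N\df_\rho u_i\,\df_z u_i
\end{equation}
have a solution $\alpha$ on $\{\rho>0\}$, and the metric
\begin{equation}\label{met}
g=e^{2\alpha}(d\rho^2+dz^2)+\sum_{i=1}^N e^{u_i}d\phi_i^2
\end{equation}
is Ricci-flat. In the interior of each rod of type $i$, the limit of
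$\rho\, e^{\alpha-u_i/2}$ as $\rho\to0$ is a positive constant. Suppose that, for
each $i$, this constant has the same value $\ell_i$ on all the rods of type $i$,
and give $\phi_i$ the period $2\pi\ell_i$. Then $g$ extends smoothly to the
manifold obtained from $\{\rho\geq0\}{\times}T^N$ by collapsing, for each $i$,
the $i$-th circle over $J_i$.
\end{thm}

The last assertion is local and does not depend on the lengths of the rods. Near
an interior point of a rod of type $i$, the functions $\alpha$,
$u_i-2\log\rho$ and $u_j$, $j\neq i$, are smooth in $(\rho^2,z)$, and the choice
of the period removes the conical singularity. Near an endpoint, say $z=0$, with
type $i$ below and type $j$ above, put $r=(\rho^2+z^2)^{1/2}$. Then
$\alpha+\frac12\log r$, $u_i-\log(r+z)$, $u_j-\log(r-z)$ and the remaining
potentials are smooth in $(r,z)$, and $\sqrt{r\pm z}$ are the two radial
coordinates of a chart $\R^2{\times}\R^2{\times}T^{N-2}$.

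\section{Construction of the calibration}

Fix $n\geq4$ and $\nu\in(3,10/3]$, and set
$$N:=n-2,\qquad \kappa:=\frac{\nu-3}{\nu-2}\in(0,1/4].$$
Choose positive numbers $\beta_1,\dots,\beta_N$ such that
\begin{equation}\label{beta}
\sum_{i=1}^N\beta_i=1,\qquad \beta_N\geq\frac12,\qquad
\frac12\Big(1-\sum_{i=1}^N\beta_i^2\Big)=\kappa .
\end{equation}
To see that this is possible, take $\beta_N=1-\sigma$ and $\beta_i=\sigma/(N-1)$
for $i<N$. The left-hand side of the last equation tends to $0$ as $\sigma\to0$,
and it is at least $1/4$ for $\sigma=1/2$.

Let $s_0:=0$, $s_i:=(\beta_1+\dots+\beta_i)/2$, and
$$J_i:=\{z\in\R:\ s_{i-1}\leq{\rm dist}(z,\Z)\leq s_i\}.$$
The rods of type $i$ are the components of $J_i$. The point $z=1/2$ is the
midpoint of a rod of type $N$. The condition $\beta_N\geq1/2$ gives
\begin{equation}\label{shift}
s_{N-1}\leq\tfrac14,\qquad J_i+\tfrac12\subset J_N\quad\text{for } i<N.
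\end{equation}
We define
\begin{equation}\label{udef}
u_i(\rho,z):=2\beta_i\log\rho-\int_{-\infty}^{\infty}
\frac{\chi_{J_i}(s)-\beta_i}{\sqrt{\rho^2+(z-s)^2}}\,ds .
\end{equation}
The improper integral converges, since the numerator is $1$-periodic with mean
zero. The functions $u_i$ satisfy (\ref{pot}), and they are even and
$1$-periodic in $z$. Writing
$\chi_{J_i}(s)=\beta_i+\sum_{k\geq1}c_{ik}\cos2\pi ks$, we obtain
$$u_i=2\beta_i\log\rho-2\sum_{k\geq1}c_{ik}K_0(2\pi k\rho)\cos2\pi kz,$$
where $K_0$ is the modified Bessel function.

By (\ref{al}) the function $\df_z\alpha$ is odd and $1$-periodic in $z$, so
$\alpha$ is even and $1$-periodic. By (\ref{al}), (\ref{beta}) and the
exponential decay of $K_0$, we can fix the additive constant in $\alpha$ so that
\begin{equation}\label{asy}
u_i=2\beta_i\log\rho+O(e^{-\rho}),\qquad \alpha=-\kappa\log\rho+O(e^{-\rho})
\qquad\text{for }\rho\geq1.
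\end{equation}
These estimates are uniform in $z$, and the derivatives of the remainders are
also $O(e^{-\rho})$.

Any two rods of the same type are related by a map $z\mapsto\pm z+k$, $k\in\Z$,
and these maps preserve $\alpha$ and all the $u_i$. Hence Theorem~\ref{weyl}
applies and gives a smooth Ricci-flat $n$-manifold $(M,g)$. The set
$S:=\{\rho=0\}$ is a locally finite union of submanifolds of codimension two.
The group $\pi_1(M)$ is therefore generated by the $N$ coordinate circles. Each
of them collapses over some rod, so $M$ is simply connected.

Let $E:=\{z<1/2\}$. Its boundary is diffeomorphic to $\R^2{\times}T^{N-1}$. It is
totally geodesic, because it is the fixed set of the isometry $z\mapsto1-z$. On
$M\setminus S$ we define
\begin{equation}\label{xi}
\xi:=e^{\alpha(\rho,1/2)-2\alpha(\rho,z)}\,\df_z .
\end{equation}
By (\ref{pot}) the volume density of (\ref{met}) is $\rho e^{2\alpha}$. Thus
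$$\dive\xi=\frac{1}{\rho e^{2\alpha}}\,
\df_z\big(\rho e^{\alpha(\rho,1/2)}\big)=0,$$
which is (a). On $\{z=1/2\}$ we have $\xi=e^{-\alpha}\df_z=\nn_E$, which is (c).
Finally,
\begin{equation}\label{norm}
|\xi|=e^{\alpha(\rho,1/2)-\alpha(\rho,z)} .
\end{equation}
Condition (b) therefore says that $\alpha(\rho,\cdot)$ attains its minimum at
$z=1/2$ for every $\rho>0$.

\section{Estimates for the potentials $u_i$}

Set $h_i:=\frac12\rho\,\df_\rho u_i$. Differentiation of (\ref{udef}) gives
\begin{equation}\label{h}
h_i(\rho,z)=\int_{J_i}P_\rho(z-s)\,ds,\qquad
P_\rho(z):=\frac{\rho^2}{2(\rho^2+z^2)^{3/2}},
\end{equation}
where we have used $\int_\R P_\rho=1$. In particular $h_i>0$ and $\sum_i h_i=1$.
In this section $\rho>0$ is fixed. We write $h_i(z)$ for $h_i(\rho,z)$, and we
put $\bar h_i:=h_i(1/2)$.

\step{1}{For every $z\in\R$ we have $h_i(z)\geq\bar h_i$ if $i<N$, and
$h_N(z)\leq\bar h_N$.}

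\noindent We first show that
\begin{equation}\label{Phi}
\sum_{k\in\Z}P_\rho(z+k)=\Phi(\cos2\pi z)
\end{equation}
for an increasing convex function $\Phi$ on $[-1,1]$. The kernel is a positive
superposition of Gaussians:
$$P_\rho(z)=\frac{\rho^2}{\sqrt\pi}\int_0^\infty
\tau^{1/2}e^{-\tau\rho^2}e^{-\tau z^2}\,d\tau .$$
So it suffices to prove the same property for $e^{-\tau z^2}$. With
$w=e^{-\pi^2/\tau}$, Poisson summation and Jacobi's triple product formula give
$$\sum_{k\in\Z}e^{-\tau(z+k)^2}=\sqrt{\frac\pi\tau}\,\prod_{j\geq1}
(1-w^{2j})\big(1+2w^{2j-1}\cos2\pi z+w^{4j-2}\big).$$
Each factor is a positive, increasing, affine function of
$\cos2\pi z\in[-1,1]$. Products of positive increasing convex functions are
increasing and convex, and (\ref{Phi}) follows.

Let $i<N$. By (\ref{shift}) we have $\cos2\pi s\geq0$ for
$s\in[s_{i-1},s_i]$. Using first the convexity and then the monotonicity of
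$\Phi$, we get
\begin{align*}
h_i(z)&=\int_{s_{i-1}}^{s_i}
\big[\Phi(\cos2\pi(z-s))+\Phi(\cos2\pi(z+s))\big]\,ds\\
&\geq2\int_{s_{i-1}}^{s_i}\Phi(\cos2\pi z\,\cos2\pi s)\,ds
\ \geq\ 2\int_{s_{i-1}}^{s_i}\Phi(-\cos2\pi s)\,ds=\bar h_i .
\end{align*}
The inequality for $h_N$ follows from $\sum_i h_i=1$. \qed

\step{2}{For every $z\in\R$ we have
$\sum_{i=1}^N h_i(z)^2\leq\sum_{i=1}^N\bar h_i^2$.}

\noindent Let $i<N$. By (\ref{shift}) and (\ref{h}),
$h_N(z)\geq h_i(z-\frac12)$ for every $z$. Together with Step~1 this gives
\begin{equation}\label{cross}
\bar h_i\leq h_i(z-\tfrac12)\leq h_N(z),\qquad
h_i(z)\leq h_N(z+\tfrac12)\leq\bar h_N .
\end{equation}
Since $h_N-\bar h_N=-\sum_{i<N}(h_i-\bar h_i)$, we can write
$$\sum_{i=1}^N\big(h_i^2-\bar h_i^2\big)
=\sum_{i<N}(h_i-\bar h_i)\big[(h_i-\bar h_N)+(\bar h_i-h_N)\big].$$
In each term the first factor is nonnegative by Step~1, and the second is
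nonpositive by (\ref{cross}). \qed

\section{Proof of condition (b) and of the volume estimate}

\step{3}{The field (\ref{xi}) satisfies condition (b).}

\noindent The first equation in (\ref{al}) can be written as
\begin{equation}\label{alr}
\df_\rho\alpha=\frac{1}{2\rho}\Big(\sum_{i=1}^N h_i^2-1\Big)
-\frac\rho8\sum_{i=1}^N(\df_z u_i)^2 .
\end{equation}
By symmetry $\df_z u_i(\rho,1/2)=0$. Hence Step~2 yields
$$\df_\rho\big[\alpha(\rho,z)-\alpha(\rho,\tfrac12)\big]
=\frac1{2\rho}\sum_{i=1}^N\big(h_i^2-\bar h_i^2\big)
-\frac\rho8\sum_{i=1}^N(\df_z u_i)^2\leq0 .$$
By (\ref{asy}) the difference $\alpha(\rho,z)-\alpha(\rho,\frac12)$ tends to $0$
as $\rho\to\infty$. It is therefore nonnegative, and (b) follows from
(\ref{norm}). \qed

\step{4}{The manifold $M$ is complete and irreducible, its curvature is bounded,
and its volume growth is $R^\nu$.}

\noindent Let $o$ be a point with $(\rho,z)=(1,0)$. For $L\geq2$ consider the
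compact set $Q_L:=\{\rho\leq L,\ |z|\leq L\}\subset M$. The letters $c,C$ denote
positive constants independent of $L$. We claim that
\begin{equation}\label{box}
B_{cL^{1-\kappa}}(o)\subset Q_L\subset B_{CL^{1-\kappa}}(o).
\end{equation}
Since $\sum_i h_i^2\leq1$, equation (\ref{alr}) shows that $\df_\rho\alpha\leq0$.
By (\ref{asy}) it follows that
\begin{equation}\label{low}
e^\alpha\geq cL^{-\kappa}\qquad\text{on }\{0<\rho\leq L\}.
\end{equation}
A path which starts at $o$ must change $\rho$ or $z$ by at least $L/2$ before it
leaves $Q_L$. As $S$ has codimension two, it is enough to consider paths which
avoid $S$. So (\ref{low}) proves the first inclusion.

For the second, note that by periodicity every point of $Q_L$ with $\rho\leq1$ is
at bounded distance from $Q_L\cap\{\rho=1\}$. From a point of $Q_L$ with
$\rho\geq1$, keep the angles $\phi_i$ fixed and follow the segments
$$(\rho,z)\to(L,z)\to(L,0)\to(1,0).$$
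By (\ref{asy}) this path has length at most $CL^{1-\kappa}$. It ends on the torus
orbit of $o$, which is a fixed compact set. This proves (\ref{box}), and in
particular $M$ is complete.

The volume density is $\rho e^{2\alpha}$, and $\{\rho\leq1\}$ has finite volume
in each period. By (\ref{asy}), $\vol Q_L$ is then comparable to
$L^{3-2\kappa}$. Since $(3-2\kappa)/(1-\kappa)=\nu$, it follows from (\ref{box})
that $\vol B_R(o)$ is comparable to $R^\nu$ for $R\geq1$. As $\nu<n$ and $M$ is
simply connected, $M$ is not flat.

In the orthonormal frame associated with (\ref{met}), each component of the
curvature is $e^{-2\alpha}$ times a linear combination of second derivatives,
and of products of two first derivatives, of $\alpha,u_1,\dots,u_N$. So
(\ref{asy}) gives
\begin{equation}\label{dec}
|\Rm|\leq C\rho^{2\kappa-2}\qquad\text{for }\rho\geq1.
\end{equation}
On $\{\rho\leq1\}$ the curvature is bounded by periodicity.

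Finally, suppose that $\rho$ is bounded along a unit speed ray $\gamma$. Then
(\ref{low}) gives $|z(\gamma(t))|\leq C(1+t)$, and (\ref{box}) gives
${\rm dist}(o,\gamma(t))\leq C(1+t)^{1-\kappa}$, with constants depending on
$\gamma$. This is impossible, since $\kappa>0$. By (\ref{dec}) we conclude that
$\inf_\gamma|\Rm|=0$ for every ray, and Lemma~\ref{irr} shows that $M$ is
irreducible. \qed

\noindent{\sc Conclusion.-- } By Section~3 and Step~3, the field $\xi$ is a
calibration for $E$. Lemma~\ref{cal} and Step~4 now give Theorem~\ref{slow}. \qed

\section{The case of Euclidean volume growth}

Let $M$ be complete, and let $Z\subset M$ be a compact submanifold of codimension
at least two. Suppose that $M\setminus Z=(0,\infty){\times}P$, with $P$ compact
and $g=dt^2+g_t$. Let $\Pi:M\to S^q$, $q\geq2$, be a submersion which does not
depend on $t$. We assume that there are smooth positive functions $b(t)$ and
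$V(t)$ such that
\begin{description}
\item[1)] $\Pi:(P,g_t)\to(S^q,b(t)^2g_{S^q})$ is a Riemannian submersion with
minimal fibres, where $g_{S^q}$ is the metric of the unit sphere;
\item[2)] the volume measure of $g_t$ is $V(t)$ times a fixed measure on $P$.
\end{description}
Let $x$ be one of the Cartesian components of $\Pi$, and let $E:=\{x<0\}$. Then
$\df E$ is smooth, and it is connected if the fibres of $\Pi$ are.

\step{5}{The set $E$ has a calibration provided that, for every $t>0$,}
\begin{equation}\label{crit}
b\,V'/V\geq2\sqrt{q-1}.
\end{equation}

\noindent Put $W(t):=\int_0^tV/b$. Integration of (\ref{crit}) gives
\begin{equation}\label{W}
2\sqrt{q-1}\;W\leq V.
\end{equation}
Outside $S:=Z\cup\{x=\pm1\}$ we define
$$\xi:=(1-x^2)^{\frac{q-2}{2}}
\Big(b\,\nabla x+2(q-1)\frac WV\,x\,\df_t\Big).$$
By 1), the field $\nabla x$ is orthogonal to $\df_t$, and
$$|\nabla x|^2=\frac{1-x^2}{b^2},\qquad \Delta x=-\frac{q\,x}{b^2}.$$
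Condition (c) follows at once. Moreover,
$$\dive\Big((1-x^2)^{\frac{q-2}2}\,b\,\nabla x\Big)
=-\frac{2(q-1)}{b}\,x\,(1-x^2)^{\frac{q-2}2},$$
while 2) gives $\dive\big(\frac WV\df_t\big)=W'/V=1/b$. This proves (a). Finally,
by (\ref{W}),
$$|\xi|^2=(1-x^2)^{q-2}\Big(1-x^2+4(q-1)^2\frac{W^2}{V^2}x^2\Big)
\leq(1-x^2)^{q-2}\big(1+(q-2)x^2\big).$$
Since $1+(q-2)x^2\leq(1+x^2)^{q-2}$, condition (b) holds. \qed

We apply Step~5 first to the metrics of B\"ohm. For every $p\geq2$ it is proved in
\cite{Boh} that $\R^{p+1}{\times}S^2$ carries a complete Ricci-flat metric
\begin{equation}\label{bohm}
g=dt^2+a(t)^2g_{S^p}+b(t)^2g_{S^2}
\end{equation}
asymptotic to the Ricci-flat cone over $S^p{\times}S^2$. Here $a$ is smooth and
odd, $b$ is smooth and even, and $a'(0)=b(0)=1$. The projection onto $S^2$
satisfies 1) and 2) with $q=2$ and $V=a^pb^2$.

\step{6}{The metric (\ref{bohm}) satisfies (\ref{crit}) for every $p\geq2$.}

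\noindent The Einstein equations are
$$\Big(\frac{V'}{V}\Big)'=-p\Big(\frac{a'}{a}\Big)^2-2\Big(\frac{b'}{b}\Big)^2,
\qquad \Big(V\frac{a'}a\Big)'=(p-1)\frac V{a^2},\qquad
\Big(V\frac{b'}b\Big)'=\frac V{b^2}.$$
The last two show that $a'>0$ and $b'>0$ for $t>0$. Set $X:=bV'/V$ and $Y:=b'$.
Then $X-2Y=pba'/a>0$, and the first and third equations become
\begin{equation}\label{XY}
p\,bX'=(X-2Y)\big((p+2)Y-X\big),\qquad bY'=1+Y^2-XY.
\end{equation}
In particular $bY'<1-Y^2$ for $t>0$. Since $Y(0)=0$, it follows that $0<Y<1$ for
$t>0$.

We have to prove that $X\geq2$. Put
$$k:=\frac p{p+1},\qquad \eta:=\frac Yk,\qquad D:=X-\eta-\frac1\eta .$$
As $\eta+1/\eta\geq2$, it is enough to show that $D>0$. With $\lambda:=(p+2)k-1$
and $\mu:=2k-1$, system (\ref{XY}) reads
$$p\,bX'=\Big(\frac1\eta-\mu\eta+D\Big)\Big(\lambda\eta-\frac1\eta-D\Big),
\qquad p\,b\eta'=1-k\eta^2-pD\eta .$$
Since $D'=X'+(\eta^{-2}-1)\eta'$, we obtain
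\begin{equation}\label{D}
p\,bD'=G+D\Big((\lambda+\mu+p)\eta-\frac{p+2}\eta-D\Big),
\end{equation}
where
$$G:=(\lambda+\mu-1-k)+(k-\lambda\mu)\eta^2
=\frac{p^2-3}{p+1}\,(1-Y^2)+\frac{p^2+2p-1}{p^2(p+1)}\,Y^2>0 .$$

Near $t=0$ we have $X=p/t+O(t)$. The second equation in (\ref{XY}) then gives
$Y'(0)=1/(p+1)$, that is, $\eta=t/p+O(t^3)$. So $tX$ and $t/\eta$ are smooth even
functions with the same value $p$ at $0$, and $D$ is smooth and odd. Letting
$t\to0$ in (\ref{D}), we find $pD'(0)=G(0)-p(p+2)D'(0)$, hence $D'(0)>0$. Thus
$D>0$ for small $t>0$. At a first positive zero of $D$ we would have $D'\leq0$,
whereas (\ref{D}) gives $p\,bD'=G>0$. Therefore $D>0$ for all $t>0$. \qed

The examples with special holonomy are vector bundles of rank $d+1$ over a
compact simply connected base $B$. Their metrics have the form
\begin{equation}\label{spec}
g=\frac{dr^2}{f}+r^2f\,g_F+r^2g_B,\qquad f=1-r^{-\delta},\qquad r\geq1.
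\end{equation}
Here $g_F$ is a constant multiple of the round metric on the fibres $S^d$ of the
unit sphere bundle $P$, extended by zero on the horizontal spaces of a metric
connection. We use the following three cases (see \cite{Cal} for the first, and
\cite{Bry-Sal,GPP} for the others).
$$\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c|c|c|c}
\text{holonomy}&\text{bundle}&B&n&d&\delta&q&\theta\\ \hline
SU(m),\ m\geq3&\text{canonical}&\CP^1{\times}\CP^{m-2}&2m&1&2m&2&1/(2m)\\
G_2&\Lambda^2_-&S^4&7&2&4&4&1/2\\
Spin(7)&\text{half-spinor}&S^4&8&3&10/3&4&9/20
\end{array}$$
In the last two cases $g_B=\theta g_{S^4}$. In the first case $g_B$ is the product
K\"ahler-Einstein metric with ${\rm Ric}=2m\,g_B$, so its factor $\CP^1$ is
$(S^2,\theta g_{S^2})$.

Let $Z$ be the zero section, and let $\Pi$ be the projection onto $S^4$ or onto
the first factor $S^2$. The fibres of $P\to B$ and of $B\to S^q$ are totally
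geodesic, so those of the composition are minimal. Thus 1) and 2) hold with
$dt=dr/\sqrt f$, $b=\sqrt\theta\,r$ and $V=r^{n-1}f^{d/2}$.

\step{7}{The metrics in the table satisfy (\ref{crit}).}

\noindent In each case $d\delta\geq n-1$. Since $r\,df/dr=\delta(1-f)$,
$$\frac{bV'}V=\sqrt\theta\,\Big((n-1)\sqrt f+\frac{d\delta}2\,\frac{1-f}{\sqrt f}\Big)
\geq\sqrt\theta\,(n-1)\,\frac{1+f}{2\sqrt f}\geq\sqrt\theta\,(n-1).$$
It remains to check that $\theta(n-1)^2\geq4(q-1)$. In the three cases this is
$$\frac{(2m-1)^2}{2m}\geq\frac{25}6>4,\qquad 18>12,\qquad \frac{441}{20}>12 .$$
(For $m=2$, the Eguchi-Hanson metric, the inequality fails, as the
four-dimensional rigidity theorem requires.) \qed

\noindent{\sc Conclusion.-- } Consider the metric (\ref{bohm}) with $p=n-3$, or
one of the metrics in the table. By Steps~5 -- 7 and Lemma~\ref{cal}, the smooth
connected hypersurface $\{x=0\}$ is an area-minimizing boundary. Each of these
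manifolds is asymptotically conical, so its volume growth is Euclidean and its
curvature tends to zero at infinity. Each is simply connected and not
contractible, hence not flat. By Lemma~\ref{irr} each is irreducible.

The Bryant-Salamon metrics have full holonomy $G_2$ and $Spin(7)$ by
\cite{Bry-Sal}. Calabi's metric is K\"ahler, Ricci-flat and irreducible, so by
Berger's classification its holonomy is $SU(m)$ or $Sp(m/2)$. In the second case
there would be a holomorphic symplectic form. Its restriction to the zero section
would vanish, because $H^{2,0}(B)=0$. This would force $m-1\leq m/2$, which is
false for $m\geq3$. Theorem~\ref{eucl} is proved. \qed

\begin{thebibliography}{99}

\bibitem{And} Anderson M.T.: On area-minimizing hypersurfaces in manifolds of
nonnegative curvature. {\it Indiana Univ. Math. J.} {\bf 32} (1983), 745--760.

\bibitem{And2} Anderson M.T.: On the topology of complete manifolds of
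non-negative Ricci curvature. {\it Topology} {\bf 29} (1990), 41--55.

\bibitem{And-Rod} Anderson M.T., Rodr\'{\i}guez L.: Minimal surfaces and
3-manifolds of non-negative Ricci curvature. {\it Math. Ann.} {\bf 284} (1989),
461--475.

\bibitem{Boh} B\"ohm C.: Non-compact cohomogeneity one Einstein manifolds.
{\it Bull. Soc. Math. France} {\bf 127} (1999), 135--177.

\bibitem{Bry-Sal} Bryant R.L., Salamon S.M.: On the construction of some complete
metrics with exceptional holonomy. {\it Duke Math. J.} {\bf 58} (1989), 829--850.

\bibitem{Cal} Calabi E.: M\'etriques k\"ahl\'eriennes et fibr\'es holomorphes.
{\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 12} (1979), 269--294.

\bibitem{Che-Nab} Cheeger J., Naber A.: Regularity of Einstein manifolds and the
codimension 4 conjecture. {\it Ann. of Math.} {\bf 182} (2015), 1093--1165.

\bibitem{Cuc-Fio} Cucinotta A., Fiorani F.: On the dimension of the singular set
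of perimeter minimizers in spaces with a two-sided bound on the Ricci curvature.
{\it J. Geom. Anal.} {\bf 34} (2024).

\bibitem{Cuc-Mag} Cucinotta A., Magnabosco M.: On perimeter minimizing sets in
manifolds with quadratic volume growth. arXiv:2504.10413.

\bibitem{Din-Jos-Xin} Ding Q., Jost J., Xin Y.L.: Existence and non-existence of
area-minimizing hypersurfaces in manifolds of non-negative Ricci curvature.
{\it Amer. J. Math.} {\bf 138} (2016), 287--327.

\bibitem{Emp-Rea} Emparan R., Reall H.S.: Generalized Weyl solutions.
{\it Phys. Rev. D} {\bf 65} (2002), 084025.

\bibitem{GPP} Gibbons G.W., Page D.N., Pope C.N.: Einstein metrics on $S^3$,
$\R^3$ and $\R^4$ bundles. {\it Comm. Math. Phys.} {\bf 127} (1990), 529--553.

\bibitem{KRWY} Khuri M., Reiris M., Weinstein G., Yamada S.: Gravitational
solitons and complete Ricci flat Riemannian manifolds of infinite topological
type. {\it Pure Appl. Math. Q.} {\bf 20} (2024); arXiv:2204.08048.

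\bibitem{Kor-Nic} Korotkin D., Nicolai H.: A periodic analog of the Schwarzschild
solution. arXiv:gr-qc/9403029.

\bibitem{Law} Lawlor G.R.: A sufficient criterion for a cone to be
area-minimizing. {\it Mem. Amer. Math. Soc.} {\bf 91} (1991), no.~446.

\bibitem{Liu} Liu G.: 3-manifolds with nonnegative Ricci curvature.
{\it Invent. Math.} {\bf 193} (2013), 367--375.

\bibitem{Mor} Morgan F.: Area-minimizing surfaces in cones.
{\it Comm. Anal. Geom.} {\bf 10} (2002), 971--983.

\bibitem{Mye} Myers R.C.: Higher-dimensional black holes in compactified
space-times. {\it Phys. Rev. D} {\bf 35} (1987), 455--466.

\bibitem{Sch-Yau} Schoen R., Yau S.-T.: Complete three-dimensional manifolds with
positive Ricci curvature and scalar curvature. {\it Seminar on Differential
Geometry}, Ann. of Math. Stud. 102, Princeton Univ. Press, 1982, 209--228.

\end{thebibliography}

\end{document}
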